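\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{The average wave function in a weak Gaussian potential:\\
A short resolvent proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Komorowski and Ryzhik proved that slowly varying solutions of the
Schr\"odinger equation with a static Gaussian potential of size $\eps$
homogenize at times $t/\eps^2$, for small $t$, whenever the effective potential
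is finite. They also found the limit of the average wave function for
microscopic data. We give a short proof of both theorems, valid for all
$t\ge0$. It requires no summation of diagrams and no determinant estimates.
Instead, one identity for the resolvent on Fock space is applied twice, first to
get a uniform bound and then to get a contraction. A separate brief argument
covers the case of an infinite effective potential.
\end{abstract}

\section{Introduction}

This note concerns the weak coupling limit $\eps\to0$ for
\begin{equation}\label{eq}
i\frac{\partial\psi}{\partial t}+\frac12\Delta\psi-\eps V(x)\psi=0,\qquad
\psi(0,x)=\eps^{d\beta/2}\psi_0(\eps^\beta x),\qquad x\in\R^d,\quad d\ge3.
\end{equation}
The potential is a real, centered, stationary Gaussian field with continuous
realizations and covariance $R(x)=\E[V(x)V(0)]$. The exponent $\beta\ge0$ sets
the width of the initial condition. We write
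$\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$ and $\om(\xi)=|\xi|^2/2$. At times of
order $\eps^{-2\alpha}$, the object of interest is the compensated wave function
\begin{equation}\label{zeta}
\hat\zeta_\eps(t,\xi)=\eps^{d\beta/2}\,
\hat\psi\Big(\frac{t}{\eps^{2\alpha}},\eps^\beta\xi\Big)\,
e^{it\eps^{2(\beta-\alpha)}\om(\xi)}.
\end{equation}
Except in Theorem~\ref{thm3} and its proof, $\alpha=1$.

\subsubsection*{The kinetic regime}

For $\beta=0$ and rapidly decaying $R$, the linear Boltzmann equation was
derived by Spohn~\cite{Sp} for short kinetic times, and by Erd\H os and
Yau~\cite{EY} for all kinetic times. Longer times are reached in \cite{ESY,He}.
All of these works estimate Feynman diagrams. Duerinckx and Shirley~\cite{DS}
obtained the limit of the average wave function from Mourre theory on the Wiener
chaos, for $R\in C_c^\infty$ and short kinetic times. On the lattice, Black,
Drogin and Hern\'andez~\cite{BDH} go beyond kinetic times without diagrams, by
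means of Gaussian concentration and $\ell^p\to\ell^q$ resolvent bounds.

\subsubsection*{The homogenization regime}

For $\beta=1$ and smooth, rapidly decaying $R$, Zhang and Bal~\cite{ZB} showed
that the wave function has a deterministic limit. The main theorem of Chen,
Komorowski and Ryzhik~\cite{CKR} extends this, for small $t$, to every $\beta>0$
and to the full range of decay rates for which the effective potential is
finite. Their proof converts the Duhamel series into a Brownian formula and
expresses each Wick pairing through a determinant. It then bounds the
determinants by comparing eigenvalues and principal minors, and identifies the
pairings that survive in the limit. Our purpose is to replace these steps by a
direct argument.

\subsection*{The main results}

\subsubsection*{The correlation function}

We work in the Schoenberg class of \cite{CKR}:
\[
\hat R(p)=\int_1^\infty e^{-\la^2|p|^2/2}s(\la)\frac{d\la}{\la^\gamma},
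\qquad 0<c\le s(\la)\le c^{-1},\qquad \gamma>1-d.
\]
Set $\kappa=d+\gamma-1$, and let $N_\la$ be the centered Gaussian law on $\R^d$
with covariance $\la^{-2}I$. The spectral measure $m(dp)=(2\pi)^{-d}\hat R(p)dp$
has mass $R(0)$, and
\begin{equation}\label{mix}
m=\int_1^\infty N_\la\,\mu(d\la),\qquad
R(x)=\int_1^\infty e^{-|x|^2/(2\la^2)}\mu(d\la),\qquad
\mu(d\la)=\frac{s(\la)\,d\la}{(2\pi)^{d/2}\la^{1+\kappa}}.
\end{equation}
Thus $R$ decays like $|x|^{-\kappa}$. The effective potential
$R_*=\int|p|^{-2}m(dp)$ is finite exactly when $\kappa>2$, that is,
$\gamma>3-d$. In that case we define the self-energy
\begin{equation}\label{sigma}
\sigma(\xi)=i\int_0^\infty d\tau\int e^{-i\tau[\om(\xi+p)-\om(\xi)]}m(dp)
=\lim_{\eta\downarrow0}\int\frac{m(dp)}{\om(\xi+p)-\om(\xi)-i\eta}.
\end{equation}
The $\tau$-integral converges absolutely by Lemma~\ref{disp} below. The second
expression shows that $\im\sigma\ge0$ and $\sigma(0)=2R_*$.

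\subsubsection*{The microscopic initial conditions}

\begin{theorem}\label{thm1}
Let $\gamma>3-d$, $\beta=0$ and $\psi_0\in\mathcal S(\R^d)$. For every
$\xi\in\R^d$, locally uniformly in $t\ge0$,
\[
\lim_{\eps\to0}\E\hat\zeta_\eps(t,\xi)=\hat\psi_0(\xi)e^{i\sigma(\xi)t}.
\]
\end{theorem}

\subsubsection*{The macroscopic initial conditions: homogenization}

\begin{theorem}\label{thm2}
Let $\gamma>3-d$, $\beta>0$ and $\psi_0\in L^2(\R^d)$. Locally uniformly in
$t\ge0$,
\[
\lim_{\eps\to0}\E\big\|\hat\zeta_\eps(t,\cdot)-e^{2iR_*t}\hat\psi_0
\big\|_{L^2(\R^d)}^2=0.
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CKR}, without the restriction
$t\le t_0$ and with a correction of the constants. The statements in the arXiv
version of \cite{CKR} have $r(\xi)=\sigma(\xi)/2$ in place of $\sigma(\xi)$, and
$-R_*$ in place of $2R_*$. The formal computation in Section~3 of that paper
gives $2R_*$, as we do. Moreover, $2\im\sigma$ is the total scattering
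cross-section of the Boltzmann equation, as it should be.

\subsubsection*{The macroscopic initial conditions: slowly decaying correlations}

For completeness we also treat Theorem 1.3 of \cite{CKR}, again for all times.
Let $B_t$ be a standard Brownian motion in $\R^d$, with expectation $\M$, and
put
\[
Z=\int_0^1\!\!\int_0^1|B_t-B_{t'}|^{-\kappa}\,dt\,dt'.
\]

\begin{theorem}\label{thm3}
Let $1-d<\gamma<3-d$, $\alpha=2/(4-\kappa)$, $\beta>\alpha$ and
$\psi_0\in\mathcal S(\R^d)$. Assume that $s(\la)\to s_\infty$ as $\la\to\infty$.
Then, for all $t\ge0$ and $\xi\in\R^d$,
\[
\lim_{\eps\to0}\E\hat\zeta_\eps(t,\xi)=\hat\psi_0(\xi)\,
\M\exp\Big\{-\frac{\mathfrak R\,t^{1/\alpha}}{4}Z\Big\},\qquad
\mathfrak R=\frac{2^{\kappa/2}\Gamma(\kappa/2)s_\infty}{(2\pi)^{d/2}}
e^{-i\pi\kappa/4}.
\]
In particular, $\re\mathfrak R>0$.
\end{theorem}

The assumption on $s$ is not stated in \cite{CKR}, where the proof is written
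for $s\equiv1$. We show at the end of Section~\ref{sec4} that it cannot simply
be dropped.

\subsubsection*{The method}

The average wave function is the Fourier transform of a spectral measure of an
operator that couples only neighboring Wiener chaoses. We compute the Stieltjes
transform of this measure. The resolvent equation gives an identity,
\eqref{key} below, that links the chaoses $n$ and $n+1$ and contains a free
complex parameter. When the parameter is large and imaginary, the identity shows
that certain errors $Y_n$ grow at most linearly in $n$. When it equals the
self-energy, the identity gives $Y_n\le\theta Y_{n+1}$ with $\theta<1$. Hence
all $Y_n$ vanish. The argument gives no rate of convergence.

Several ingredients are borrowed. The representation on Fock space is that of
\cite{DS}, and is a form of the Lee--Low--Pines transformation~\cite{LLP}. The
passage from time decay to resolvent bounds goes back to Kato~\cite{Ka}.
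Splitting the resolvent between an annihilation and a creation operator into
diagonal and off-diagonal parts is familiar from \cite{LQSY} and from the
replacement lemma of \cite{CGT}. The shift of the energy by the self-energy is
used in \cite{ESY,BDH}, and our artificial damping of high chaoses is akin to
the partial time integration of \cite{EY}. We have not found the two-step
argument of Section~\ref{sec3} in the literature.

Section~\ref{sec2} sets up the Fock space formula. Theorems~\ref{thm1}
and~\ref{thm2} are proved in Section~\ref{sec3}, and Theorem~\ref{thm3},
independently, in Section~\ref{sec4}. The routine justification of the formula
is left to Section~\ref{sec5}.

\section{A Fock space formula for the averaged wave function}\label{sec2}

Let $\F_n$ be the space of symmetric functions in $L^2(m^{\otimes n})$, with
$\F_0=\mathbb C$. Let $\F=\bigoplus_{n\ge0}\F_n$, and let $\one$ be the vector
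$1\in\F_0$. The operators $a:\F_{n+1}\to\F_n$ and $a^*:\F_n\to\F_{n+1}$ are
\begin{align*}
(ag)(p_1,\dots,p_n)&=\sqrt{n+1}\int g(p_1,\dots,p_n,q)\,m(dq),\\
(a^*f)(p_1,\dots,p_{n+1})&=\frac1{\sqrt{n+1}}\sum_{j=1}^{n+1}
f(p_1,\dots,p_{j-1},p_{j+1},\dots,p_{n+1}),
\end{align*}
and $a\one=0$. They are adjoint to each other, and
\begin{equation}\label{crude}
\|a\|_{\F_{n+1}\to\F_n}\le\sqrt{(n+1)R(0)}.
\end{equation}
Let $P$ be multiplication by $p_1+\dots+p_n$ on $\F_n$, and set
\[
K_\xi=\om(\xi+P)-\om(\xi),\qquad H_\xi=K_\xi+\eps(a+a^*).
\]
Note that $K_\xi\one=0$.

\begin{proposition}\label{fock}
The operator $H_\xi$ is essentially self-adjoint on the vectors in the domain of
$K_\xi$ that have finitely many nonzero components. Its closure, also denoted
$H_\xi$, acts componentwise: if $u$ is in its domain, then each $u_n$ is in the
domain of $K_\xi$ and
\[
(H_\xi u)_n=K_\xi u_n+\eps a^*u_{n-1}+\eps au_{n+1},\qquad u_{-1}=0.
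\]
The function $F_\eps(t,\xi)=\langle\one,e^{-itH_\xi}\one\rangle$ is the sum of
its Duhamel series and is continuous in $\xi$. Finally,
\begin{equation}\label{rep}
\E\hat\zeta_\eps(t,\xi)=\hat\psi_0(\xi)\,F_\eps(t/\eps^{2\alpha},\eps^\beta\xi).
\end{equation}
\end{proposition}

Identity \eqref{rep} holds in $L^2(\R^d)$. For $\psi_0\in\mathcal S(\R^d)$ its
right side is continuous, and pointwise statements refer to this version of
$\E\hat\zeta_\eps$.

\section{The finite effective potential regime}\label{sec3}

In this section $\kappa>2$. We fix $\xi\in\R^d$ and a family $\xi_\eps\to\xi$,
and abbreviate
\[
K=K_{\xi_\eps},\qquad H=H_{\xi_\eps},\qquad G(z)=(K-z)^{-1},\qquad
\sigma=\sigma(\xi).
\]
Both theorems will follow from a single limit.

\begin{proposition}\label{main}
For every $w\in\mathbb C$ with $\im w>0$,
\[
\lim_{\eps\to0}\big\langle\one,(\eps^{-2}H-w)^{-1}\one\big\rangle
=-\frac1{w+\sigma}.
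\]
\end{proposition}

\subsection*{Estimates for the free evolution}

For $\tau>0$ and $k\in\R^d$, define a number $\varphi_\tau(k)$ and an operator
$X_{\tau,k}$ on $L^2(m)$ by
\[
\varphi_\tau(k)=\int e^{-i\tau\om(k+q)}m(dq),\qquad
(X_{\tau,k}f)(p)=\int e^{-i\tau\om(k+p+q)}f(q)\,m(dq).
\]

\begin{lemma}\label{disp}
There is $h\in L^1(0,\infty)$ such that $|\varphi_\tau(k)|\le h(\tau)$ and
$\|X_{\tau,k}\|\le h(\tau)$ for all $\tau$ and $k$.
\end{lemma}

\begin{proof}
Choose $2<\nu<\min(d,\kappa)$, so that $M=\int\la^\nu\mu(d\la)<\infty$. For a
standard Gaussian vector $g$ in $\R^d$, $\rho\in\R$ and $b\in\R^d$,
\begin{equation}\label{gauss}
\E e^{-i\rho|g|^2/2-ib\cdot g}=(1+i\rho)^{-d/2}
\exp\Big\{-\frac{|b|^2}{2(1+i\rho)}\Big\},
\end{equation}
and the last factor has modulus at most one. By \eqref{mix},
\[
|\varphi_\tau(k)|\le\int(1+\tau^2/\la^4)^{-d/4}\mu(d\la)\le M\tau^{-\nu/2}.
\]
The kernel of $X_{\tau,k}^*X_{\tau,k}$ has modulus $R(\tau(q-q'))$. The
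convolution of two centered Gaussians is largest at the origin, so Schur's test
and \eqref{mix} give
\[
\|X_{\tau,k}\|^2\le\sup_q\int R(\tau(q-q'))\,m(dq')
=\iint\Big(1+\frac{\tau^2}{(\la\la')^2}\Big)^{-d/2}\mu(d\la)\mu(d\la')
\le M^2\tau^{-\nu}.
\]
Both $|\varphi_\tau(k)|$ and $\|X_{\tau,k}\|$ are also at most $R(0)$. Take
$h(\tau)=\min\{R(0),M\tau^{-\nu/2}\}$.
\end{proof}

Let $A=\int_0^\infty h(\tau)d\tau$, and let $\Pi$ be the spectral projection of
$K$ onto $[-\sqrt\eps,\sqrt\eps]$.

\begin{lemma}\label{free}
Let $n\ge0$.

{\rm(i)} If $\im z>0$, then
\[
\|aG(z)a^*\|_{\F_n\to\F_n}\le A(n+1),\qquad
\|aG(z)\|^2_{\F_{n+1}\to\F_n}\le\frac{A(n+1)}{\im z}.
\]

{\rm(ii)} If $\im z_\eps>0$ and $z_\eps\to0$, then
$\|(aG(z_\eps)a^*-\sigma)\Pi\|_{\F_n\to\F_n}\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The definitions of $a$ and $a^*$ give, on $\F_n$,
\begin{equation}\label{split}
ae^{-i\tau K}a^*=e^{i\tau\om(\xi_\eps)}
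\Big[\varphi_\tau(\xi_\eps+P)+\sum_{j=1}^nX^{(j)}_\tau\Big].
\end{equation}
Here $X^{(j)}_\tau$ acts as $X_{\tau,k_j}$ in the variable $p_j$, with
$k_j=\xi_\eps+\sum_{l\ne j}p_l$. By Lemma~\ref{disp}, the norm of \eqref{split}
is at most $(n+1)h(\tau)$. Part (i) follows from the two identities
\begin{equation}\label{TT}
G(z)=i\int_0^\infty e^{i\tau z}e^{-i\tau K}d\tau,\qquad
aG(z)\,(aG(z))^*=\frac{\im\,(aG(z)a^*)}{\im z},
\end{equation}
where $\im T=(T-T^*)/(2i)$.

For (ii), note that $\sigma=i\int_0^\infty e^{i\tau\om(\xi)}\varphi_\tau(\xi)d\tau$.
By dominated convergence, it suffices to show that for each fixed $\tau$,
\[
\|(\varphi_\tau(\xi_\eps+P)-\varphi_\tau(\xi))\Pi\|\to0,\qquad
\|X_\tau^{(j)}\Pi\|\to0.
\]
The projection $\Pi$ restricts $\xi_\eps+P$ to the shell
$S_\eps=\{k:|\om(k)-\om(\xi_\eps)|\le\sqrt\eps\}$. The first limit holds because
$\varphi_\tau$ is continuous and radial, and $|k|\to|\xi|$ uniformly on
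$S_\eps$. For the second, the Hilbert--Schmidt bound in the variable $p_j$ gives
\[
\|X_\tau^{(j)}\Pi\|^2\le R(0)\sup_k m(S_\eps-k).
\]
This tends to zero, since $\hat R\in L^1$ and the Lebesgue measure of $S_\eps$
tends to zero.
\end{proof}

\subsection*{The proof of Proposition~\ref{main}}

Put
\[
u=(\eps^{-2}H-w)^{-1}\one,\qquad v_n=\eps^{-1}au_{n+1}.
\]
Then $\|u\|\le1/\im w$, and we want the limit of $u_0\in\mathbb C$. In
components, the equation for $u$ reads
\begin{align}
-wu_0+v_0&=1,\label{level0}\\
(K-\eps^2w)u_{n+1}+\eps a^*u_n+\eps^2v_{n+1}&=0,\qquad n\ge0.\label{leveln}
\end{align}
Take any $\eta\in\mathbb C$ with $\im\eta\ge0$. Write \eqref{leveln} as
\[
(K-\eps^2(w+\eta))u_{n+1}=-\eps a^*u_n-\eps^2(v_{n+1}+\eta u_{n+1}),
\]
and apply $\eps^{-1}aG$, where $G=G(\eps^2(w+\eta))$. The result is
\begin{equation}\label{key}
v_n=-aGa^*u_n-\eps aG\,(v_{n+1}+\eta u_{n+1}).
\end{equation}

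\subsubsection*{A uniform bound: $\eta=4iA(n+1)$}

With this choice, Lemma~\ref{free}(i) gives
$\|\eps aG\|_{\F_{n+1}\to\F_n}\le1/2$. Hence \eqref{key} implies, for every $n$,
\[
\|v_n\|\le3A(n+1)\|u\|+\tfrac12\|v_{n+1}\|.
\]
For fixed $\eps$ we have $\|v_N\|=O(\sqrt N)$ by \eqref{crude}, so
$2^{-N}\|v_N\|\to0$. Iterating, we obtain a bound that does not depend on
$\eps$:
\begin{equation}\label{apriori}
\|v_n\|\le3A\|u\|\sum_{j\ge0}2^{-j}(n+j+1)\le\frac{6A(n+2)}{\im w}.
\end{equation}

\subsubsection*{The contraction: $\eta=\sigma$}

Let
\[
y_n=v_n+\sigma u_n,\qquad Y_n=\limsup_{\eps\to0}\|\Pi y_n\|.
\]
By \eqref{apriori}, $\|y_n\|\le C(n+1)$ with $C$ independent of $n$ and $\eps$.
Identity \eqref{key} with $\eta=\sigma$ becomes
\begin{equation}\label{contr}
y_n=(\sigma-aGa^*)u_n-\eps aG(1-\Pi)y_{n+1}-\eps aG\,\Pi y_{n+1}.
\end{equation}
We fix $n$ and let $\eps\to0$.

The first term on the right tends to zero. Indeed, $\|Ku_n\|=O(\eps)$ by
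\eqref{leveln} and \eqref{crude}, so that $\|(1-\Pi)u_n\|=O(\sqrt\eps)$. We then
apply Lemma~\ref{free}(i) to $(1-\Pi)u_n$ and Lemma~\ref{free}(ii) to $\Pi u_n$.

The second term tends to zero as well. This is because
$\|\eps G(1-\Pi)\|=O(\sqrt\eps)$, the vector $y_{n+1}$ stays bounded, and $a$ is
bounded on $\F_{n+1}$.

For the third term, \eqref{TT} and Lemma~\ref{free}(ii) give
\[
\|\eps\,\Pi aG\|^2_{\F_{n+1}\to\F_n}
=\frac{\|\im\,(\Pi aGa^*\Pi)\|_{\F_n\to\F_n}}{\im w+\im\sigma}
\le\theta^2+o(1),\qquad
\theta^2:=\frac{\im\sigma}{\im w+\im\sigma}<1.
\]
Applying $\Pi$ to \eqref{contr}, we conclude that $Y_n\le\theta Y_{n+1}$ for all
$n$. Therefore $Y_0\le C(n+1)\theta^n$ for all $n$, and $Y_0=0$. Since $\Pi$ is
the identity on $\F_0$, this says that $y_0\to0$. Finally, \eqref{level0} reads
$-(w+\sigma)u_0+y_0=1$, so $u_0\to-1/(w+\sigma)$.\qed

\subsection*{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

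Let $\rho_\eps$ be the spectral measure of $\eps^{-2}H$ in the state $\one$.
Proposition~\ref{main} says that its Stieltjes transform converges, on the upper
half-plane, to that of a probability measure $\rho$. This is the Cauchy law with
center $-\re\sigma$ and width $\im\sigma$, or a point mass if $\im\sigma=0$.
Such convergence implies that $\rho_\eps\to\rho$ weakly
\cite[Theorem~2.4.4]{AGZ}. The characteristic functions then converge locally
uniformly:
\begin{equation}\label{limit}
F_\eps(t/\eps^2,\xi_\eps)=\int e^{-itx}\rho_\eps(dx)\to e^{i\sigma(\xi)t},
\qquad t\ge0.
\end{equation}
Theorem~\ref{thm1} is \eqref{rep} combined with \eqref{limit} for
$\xi_\eps=\xi$.

For Theorem~\ref{thm2}, conservation of mass gives
$\|\hat\zeta_\eps(t,\cdot)\|_{L^2}=\|\hat\psi_0\|_{L^2}$ almost surely. Hence,
by \eqref{rep},
\[
\E\big\|\hat\zeta_\eps(t,\cdot)-e^{2iR_*t}\hat\psi_0\big\|_{L^2}^2
=2\int|\hat\psi_0(\xi)|^2\,
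\re\big[1-e^{-2iR_*t}F_\eps(t/\eps^2,\eps^\beta\xi)\big]d\xi.
\]
For each $\xi$ we have $\eps^\beta\xi\to0$, and $\sigma(0)=2R_*$. By
\eqref{limit}, the bracket tends to zero locally uniformly in $t$. As
$|F_\eps|\le1$, dominated convergence completes the proof.\qed

\medskip
Apart from Lemma~\ref{disp}, we used only that $\hat R$ is radial and
integrable. The lemma, and thus both theorems, also hold for every radial
covariance $R\in L^1(\R^d)$. In that case the $L^1\to L^\infty$ bound for the
free evolution and the same Schur test give
$h(\tau)=\min\{R(0),(2\pi\tau)^{-d/2}\|R\|_{L^1}\}$.

\section{The infinite effective potential regime}\label{sec4}

Now $0<\kappa<2$, and we prove Theorem~\ref{thm3}. Here we do use the Duhamel
series, as in \cite{CKR}. The shortcut is to compare each term with its analogue
in imaginary time.

In a nonzero term of the series for $F_\eps(T,\xi)$, momenta $p_1,\dots,p_n$ are
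each created once and annihilated once. Let $I_j$ be the interval, with
endpoints $t_j$ and $t_j'$, during which $p_j$ is present. Then
\[
\int_0^T\Big[\om\Big(\xi+\sum_{j:\,\tau\in I_j}p_j\Big)-\om(\xi)\Big]d\tau
=\frac12\sum_{j,l}|I_j\cap I_l|\,p_j\cdot p_l+\xi\cdot\sum_j|I_j|p_j=:\Theta.
\]
Each pairing of $2n$ ordered times has $2^nn!$ labelings, so
\[
F_\eps(T,\xi)=\sum_{n\ge0}\frac{(-\eps^2)^n}{2^nn!}
\int_{[0,T]^{2n}}\prod_{j=1}^ndt_jdt_j'\int e^{-i\Theta}\,m^{\otimes n}(dp).
\]
Take $T=t/\eps^{2\alpha}$ with $t>0$, so that
$\eps^2T^{2-\kappa/2}=t^{1/\alpha}$. Insert \eqref{mix}, and rescale the times
by $T$ and the variables $\la_j$ by $\sqrt T$. With $s=0$ on $(0,1)$, we get
\begin{equation}\label{series}
F_\eps(T,\eps^\beta\xi)=\sum_{n\ge0}\frac1{n!}
\Big(\frac{-t^{1/\alpha}}{2(2\pi)^{d/2}}\Big)^n
\int J_\eps\prod_{j=1}^ns(\sqrt T\la_j)\,d\Lambda_n.
\end{equation}
Here $d\Lambda_n=\prod_j\la_j^{-1-\kappa}d\la_jdt_jdt_j'$ on
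$((0,\infty)\times[0,1]^2)^n$, and
\[
J_\eps=\E\exp\Big\{-\frac i2\sum_{j,l}Q_{jl}\,g_j\cdot g_l
-i\sqrt t\,\eps^{\beta-\alpha}\xi\cdot\sum_j\frac{|I_j|}{\la_j}g_j\Big\},
\qquad Q_{jl}=\frac{|I_j\cap I_l|}{\la_j\la_l},
\]
with independent standard Gaussian vectors $g_j$ in $\R^d$.

\subsubsection*{A uniform bound}

The matrix $Q$ is the covariance of each coordinate of $(B(I_j)/\la_j)_{j\le n}$,
where $B(I)$ is the Brownian increment over $I$. Let $q_j\ge0$ be its
eigenvalues, and put
\[
\Phi(z)=\prod_{j=1}^n(1+zq_j)^{-d/2},\qquad \re z\ge0.
\]
Diagonalizing $Q$ and using \eqref{gauss}, we see that $|J_\eps|\le|\Phi(i)|$.
Since $\beta>\alpha$, we also see that $J_\eps\to\Phi(i)$. The inequality
$|1+zq|\ge(1+|z|q)/\sqrt2$ gives
\begin{equation}\label{rot}
|\Phi(z)|\le2^{nd/4}\Phi(|z|).
\end{equation}
For $z>0$ we have $\Phi(z)=\M\prod_j\exp\{-z|B(I_j)|^2/(2\la_j^2)\}$.
Integrating in the $\la_j$ and then in the times yields
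\begin{equation}\label{mom}
\int\Phi(z)\,d\Lambda_n=(c_\kappa z^{-\kappa/2})^n\,\M Z^n,\qquad
c_\kappa=2^{\kappa/2-1}\Gamma(\kappa/2).
\end{equation}
The moments of $Z$ are bounded in the standard way. Write
$Z=2\int_0^1dt\int_t^1|B_{t'}-B_t|^{-\kappa}dt'$ and apply Jensen's inequality
in $t$. The Markov property and the bound
$\sup_x\M|x+B_\tau|^{-\kappa}\le C\tau^{-\kappa/2}$ then give
\[
\M Z^n\le2^n\,\M\Big(\int_0^1|B_\tau|^{-\kappa}d\tau\Big)^n
\le(2C)^nn!\int\limits_{\substack{\tau_j>0\\ \sum\tau_j\le1}}
\prod_j\frac{d\tau_j}{\tau_j^{\kappa/2}}
=\frac{(2C)^nn!\,\Gamma(1-\kappa/2)^n}{\Gamma(1+n(1-\kappa/2))}.
\]
Thus $\M e^{bZ}<\infty$ for every $b>0$. By \eqref{rot} and \eqref{mom}, the
integrands in \eqref{series} have an $\eps$-independent majorant that is
integrable and summable, for every $t$.

\subsubsection*{Passing to the limit}

By \eqref{rot} and the monotonicity of $\Phi$ on $(0,\infty)$, the left side of
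\eqref{mom} is holomorphic for $\re z>0$ and continuous up to $z=i$. So
\eqref{mom} holds at $z=i$. Dominated convergence in \eqref{series} now gives
\[
F_\eps(T,\eps^\beta\xi)\to\sum_{n\ge0}\frac1{n!}
\Big(\frac{-t^{1/\alpha}s_\infty c_\kappa e^{-i\pi\kappa/4}}{2(2\pi)^{d/2}}\Big)^n
\M Z^n=\M\exp\Big\{-\frac{\mathfrak R\,t^{1/\alpha}}4Z\Big\}.
\]
Together with \eqref{rep}, this proves Theorem~\ref{thm3}.\qed

\medskip
If $s(\la)=2+\sin\log\log(e\la)$, then $s(\sqrt T\la)-s(\sqrt T)\to0$ for each
$\la>0$. The same proof produces, along subsequences, the above limit with any
$s_\infty\in[1,3]$. That limit is a nonconstant entire function of $s_\infty$,
so $F_\eps(T,\eps^\beta\xi)$ does not converge for this $s$.

\section{Proof of Proposition~\ref{fock}}\label{sec5}

Self-adjointness follows from Carleman's argument for Jacobi matrices. Let $u$
be in the domain of the adjoint of $H_\xi$. Testing against vectors in a single
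$\F_n$ and using \eqref{crude} shows that $u_n$ is in the domain of $K_\xi$ and
that the adjoint acts componentwise. If $H_\xi^*u=\pm iu$, pair this equation
with $u_0+\dots+u_n$ and take imaginary parts:
\[
\sum_{j\le n}\|u_j\|^2=\eps\,|\im\langle u_n,au_{n+1}\rangle|
\le C\sqrt{n+1}\,\|u_n\|\|u_{n+1}\|.
\]
Since $\sum\|u_n\|\|u_{n+1}\|<\infty$, the right side tends to zero along a
subsequence. Hence $u=0$, and $H_\xi$ is essentially self-adjoint.

By \eqref{crude}, both the $n$-th term and the $n$-th remainder of the Duhamel
expansion of $e^{-itH_\xi}\one$ have norm at most $(C|t|)^n/\sqrt{n!}$. The
series therefore converges uniformly in $\xi$, and its terms are continuous in
$\xi$.

It remains to prove \eqref{rep}. Almost surely $|V(x)|\le C(1+|x|)$ with a
random $C$, by the Gaussian tail of the supremum over a unit cube and the
Borel--Cantelli lemma. A continuous potential with this bound makes
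$-\frac12\Delta+\eps V$ essentially self-adjoint on $C_c^\infty(\R^d)$
\cite[Theorem~X.38]{RS}, and $\psi$ evolves by the resulting unitary group.

The Wiener chaos decomposition \cite[Chapters 4 and 13]{Ja} identifies the
square integrable functionals of $V$ with $\F$. Under this identification $\E$
becomes $\langle\one,\cdot\,\rangle$, and multiplication by $V(x)$ becomes
$e^{ix\cdot P}(a+a^*)e^{-ix\cdot P}$. The two arguments above apply without
change to $-\frac12\Delta+\eps V$ on $\bigoplus_nL^2(\R^d;\F_n)$. This operator
thus has a unique self-adjoint extension, which must be the one defined
realization by realization. Moreover, $\psi(t)$ is the sum of its Duhamel
series.

Finally, multiplication by $e^{-ix\cdot P}$, followed by the Fourier transform
in $x$, turns $-\frac12\Delta$ into $\om(\xi)+K_\xi$ and $V$ into $a+a^*$. On
the $\F_0$-component it is just the Fourier transform. Applying it to the series
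term by term gives
\[
\E\hat\psi(t,\xi)=e^{-it\om(\xi)}F_\eps(t,\xi)\,\hat\psi(0,\xi).
\]
In view of \eqref{eq} and \eqref{zeta}, this is \eqref{rep}.\qed

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni,
\emph{An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BDH} A.~Black, R.~Drogin and F.~Hern\'andez, Self-consistent equations
and quantum diffusion for the Anderson model, arXiv:2506.06468.

\bibitem{CGT} G.~Cannizzaro, M.~Gubinelli and F.~Toninelli, Gaussian
fluctuations for the stochastic Burgers equation in dimension $d\ge2$,
arXiv:2304.05730.

\bibitem{CKR} T.~Chen, T.~Komorowski and L.~Ryzhik, The weak coupling limit for
the random Schr\"odinger equation: The average wave function, arXiv:1609.02623.

\bibitem{DS} M.~Duerinckx and C.~Shirley, A new spectral analysis of stationary
random Schr\"odinger operators, arXiv:2004.12025.

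\bibitem{ESY} L.~Erd\H os, M.~Salmhofer and H.-T. Yau, Quantum diffusion of the
random Schr\"odinger evolution in the scaling limit, Acta Math. 200 (2008),
211--277.

\bibitem{EY} L.~Erd\H os and H.-T. Yau, Linear Boltzmann equation as the weak
coupling limit of a random Schr\"odinger equation, Comm. Pure Appl. Math. 53
(2000), 667--735.

\bibitem{He} F.~Hern\'andez, Quantum diffusion via an approximate semigroup
property, arXiv:2206.12998.

\bibitem{Ja} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University
Press, 1997.

\bibitem{Ka} T.~Kato, Wave operators and similarity for some non-selfadjoint
operators, Math. Ann. 162 (1966), 258--279.

\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T. Yau,
Superdiffusivity of asymmetric exclusion process in dimensions one and two,
Comm. Math. Phys. 244 (2004), 455--481.

\bibitem{LLP} T.~D. Lee, F.~E. Low and D.~Pines, The motion of slow electrons in
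a polar crystal, Phys. Rev. 90 (1953), 297--302.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics
II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{Sp} H.~Spohn, Derivation of the transport equation for electrons moving
through random impurities, J. Stat. Phys. 17 (1977), 385--412.

\bibitem{ZB} N.~Zhang and G.~Bal, Homogenization of the Schr\"odinger equation
with large, random potential, arXiv:1202.3181.

\end{thebibliography}

\end{document}
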